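\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\def \ZZ{{\mathbb{Z}}}
\def \QQ{{\mathbb{Q}}}
\def \FF{{\mathbb{F}}}
\def \PP{{\mathbb{P}}}
\def \TTT{{\cal T}}
\def \nn{{\mathfrak n}}
\def \pp{{\mathfrak p}}

\begin{document}

\begin{center}
{\Large {\bf Strong Weil curves over $\FF_q(T)$\\[3pt] and the derivative at the cusp}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Schweizer proved that every strong Weil curve over $\FF_q(T)$ of conductor $\infty\cdot\nn$ with $\deg(\nn)=3$ gives a rational elliptic surface. We give a short proof without case distinctions, by estimating the derivative of the modular uniformization at the cusp $\infty$. His equations for the strong Weil curves are then recovered without the classification of extremal elliptic surfaces. Together with a bound of P\'al, the argument also settles the case $\deg(\nn)=4$.
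\end{abstract}

\subsection*{0. Introduction}

The modular elliptic curves over $\FF_q(T)$ of smallest conductor are those of conductor $\infty\cdot\nn$ with $\deg(\nn)=3$. Their automorphic forms were described by Gekeler [Ge1]. The Frobenius isogeny makes each isogeny class infinite, with minimal discriminants of unbounded degree, so one wants to know where in its class the strong Weil curve lies.

Schweizer answered this in [Sch]. He showed that the strong Weil curve is Frobenius minimal if $\nn$ is square-free, found its equation in the other cases, and concluded that it always gives a rational elliptic surface [Sch, Theorems 2.1, 2.4, 2.6, 2.8]. His proof, the only one we know of, starts from the classification of extremal elliptic surfaces due to Lang, Ito and himself. It then treats the isogeny classes one at a time, using Hasse polynomials and normal forms for curves with points of order $4$, $9$ and $5$ in characteristics $2$, $3$ and $5$. Rationality is read off from the resulting list.

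Here we prove rationality first, and directly. Pull back the N\'eron differential to $X_0(\nn)$ and take the constant term $\gamma$ of its expansion at the cusp $\infty$. The finite places show that $\gamma$ is a polynomial in $T$. The place $\infty$ shows that it has degree $1-\chi$, where $12\chi$ is the degree of the minimal discriminant. So $\chi=1$, and the surface is rational. This takes two lemmas and is the same for all $q$ and all $\nn$ of degree $3$.

Rationality leaves almost no room for Frobenius twists. The statement for square-free $\nn$ becomes immediate (Corollary 2.4), and the remaining strong Weil curves can be found (Theorem 2.6) without first listing all Frobenius minimal curves as in [Sch, Theorem 2.2]. No result of [Sch] is used.

Several ideas are borrowed. Lemma 2.1 adapts Edixhoven's proof that the Manin constant over $\QQ$ is an integer [Ed], and using that integrality to bound a height is familiar from Frey's work on the degree conjecture. In Theorem 2.6, part a) uses the classical rigidity of rank $2$ local systems with three singular points (see [Ka]). The reading of Gekeler's formula as a greatest common divisor of point counts, and the outline of part b), follow [Sch].

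\subsection*{1. Basic facts}

Let $p$ be the characteristic of $\FF_q$. Put $A=\FF_q[T]$, $K=\FF_q(T)$, $K_\infty=\FF_q((\frac1T))$ and $O_\infty=\FF_q[[\frac1T]]$. Let $C$ be a completed algebraic closure of $K_\infty$, with $|T|=q$, and let $\Omega=C\setminus K_\infty$. Throughout, $\nn\in A$ is monic, $E/K$ is a strong Weil curve of conductor $\infty\cdot\nn$, and $\pi:X_0(\nn)\to E$ is its strong Weil uniformization, sending the cusp $\infty$ to $0$. The reduction of $E$ at $\infty$ is split multiplicative, so $E(C)=C^*/Q^{\ZZ}$ with $Q\in K_\infty^*$, $|Q|<1$.

The degree of the minimal discriminant of an elliptic curve $B/K$ with non-constant $j$-invariant is $12\chi(B)$ with a positive integer $\chi(B)$. The corresponding surface is rational over $\overline{\FF_q}$ if and only if $\chi(B)=1$ [Ul, Lecture 3]. We write $B^{(p^e)}$ for the image of $B$ under the $e$-th power of the Frobenius isogeny. A curve is {\bf Frobenius minimal} if it is not of the form $B^{(p)}$ with $B$ over $K$.

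Let $\omega$ be the invariant differential of a Weierstra\ss\ equation of $E$ that is minimal over $A$, and let $\Delta\in A$ be its discriminant. On $C^*/Q^\ZZ$ we have $\omega=\kappa\frac{dZ}{Z}$ with a constant $\kappa$. Now $\frac{dZ}{Z}$ belongs to the Tate equation, which is minimal at $\infty$ and has discriminant $\kappa^{12}\Delta$. Hence $12\chi(E)=\deg(\Delta)+v_\infty(\kappa^{12}\Delta)=12v_\infty(\kappa)$, that is,
\begin{equation}
|\kappa|=q^{-\chi(E)}.
\end{equation}

The standard parameter at the cusp $\infty$ is
$$s(z)=(\xi\, e_A(z))^{1-q},\qquad e_A(z)=z\prod_{0\neq a\in A}\Bigl(1-\frac za\Bigr),$$
where $\xi$ is the Carlitz period, $|\xi|^{q-1}=q^q$. The function $e_A$ is $\FF_q$-linear and identifies $C/A$ with $C$. The function field of $X_0(\nn)$ over $K$ is generated by the Drinfeld modular functions $j(z)$ and $j(\nn z)$, and both have expansions in $A((s))$ ([Ge2], [Ba]). So this field embeds into the field of fractions of $A[[s]]$.

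We identify the edges of the Bruhat-Tits tree $\TTT$ that point to the end $\infty$ with the discs $D(x,i)=x+T^{-i}O_\infty$ in $K_\infty$. Let $H\cong H_1(\Gamma_0(\nn)\backslash\TTT,\ZZ)$ be the group of $\ZZ$-valued cuspidal harmonic cochains for $\Gamma_0(\nn)$. Let $\varphi\in H$ be the primitive Hecke eigenform belonging to $E$; it is unique up to sign. Its first Fourier coefficient is
$$\varphi^*(1)=-\varphi(D(\tfrac1T,2)).$$
For $a\in\FF_q$ let $\lambda_a$ be its eigenvalue at $T-a$. If $\nn(a)\neq0$, the reduction of $E$ at $T-a$ has $\#_a=q+1-\lambda_a$ rational points.

\medskip\noindent
{\bf Theorem 1.1.} [GeRe, Sections 5 and 9], [Ge3]\\
{\it There is a theta function $u$, holomorphic and without zeros on $\Omega$ and at the cusps, such that $\pi(z)=u(z)\bmod Q^\ZZ$. It is invariant under $z\mapsto az+b$ for $a\in\FF_q^*$, $b\in A$, and has an expansion
$$u=1+u_1s+u_2s^2+\cdots.$$
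Its van der Put transform is $\varphi$: for $x\in K_\infty$, the function $|u(z)|$ is a constant multiple of $|z-x|^{\varphi(D(x,i))}$ on the annulus $q^{-i}<|z-x|<q^{1-i}$.}

\medskip
For $\deg(\nn)=3$ we use the same results of Gekeler from which [Sch] starts. For an account of the quotient graph in our coordinates see [PaWe].

\medskip\noindent
{\bf Theorem 1.2.} [Ge1, 6.9 and 9.1], [Ge3, Corollary 3.19]\\
{\it Let $\deg(\nn)=3$. Put $S=\{a\in\FF_q:(T-a)^2\nmid\nn\}$ and $D_a=D(\frac1T+\frac{a}{T^2},3)$.
\begin{itemize}
\item[a)] The map $\psi\mapsto(\psi(D_a))_{a\in S}$ is an isomorphism $H\to\ZZ^S$. In particular $X_0(\nn)$ has genus $\#S$. Moreover $\varphi(D_a)=\lambda_a\varphi^*(1)$ and $\sum_{a\in S}\lambda_a=-1$.
\item[b)] The number $-v_\infty(j(E))$ generates the ideal $\langle\varphi,H\rangle$ of $\ZZ$, where
$$\langle\varphi,\psi\rangle=\sum_{a\in S}\bigl(w_a\varphi(D_a)-(q+1)\varphi^*(1)\bigr)\psi(D_a)$$
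with $w_a=q+1$ if $\nn(a)=0$ and $w_a=1$ otherwise.
\end{itemize}}

\subsection*{2. The main results}

In the first two lemmas the degree of $\nn$ is arbitrary.

\medskip\noindent
{\bf Lemma 2.1.} {\it We have $\pi^*\omega=f\,ds$ with $f\in A[[s]]$.}

\medskip\noindent
{\bf Proof.} Let $R=A[[s]]$ and let $L$ be its field of fractions. The expansion of $\pi$ is a point $P\in E(L)$, and $f\in L$. As $R$ is noetherian and normal, it suffices to show that $f$ lies in the localization $O$ of $R$ at each prime of height one.

The point $P$ extends to an $O$-valued point of the N\'eron model of $E$ over $A$. If $O$ contains $K$, this holds because $E$ is proper. Otherwise the prime is $\pp R$ for a prime $\pp$ of $A$. Then $\pp$ is a uniformizer of $O$, and the residue field of $O$ is separable over the finite field $A/\pp$. N\'eron models commute with such extensions of discrete valuation rings [BLR, 7.2, Theorem 1], so again $P$ extends.

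Since $\omega$ is regular on the N\'eron model, $P^*\omega$ lies in $\Omega^1_{O/A}$. The derivation $\frac{d}{ds}$ preserves $R$ and hence $O$. It therefore induces a map $\Omega^1_{O/A}\to O$, and this map sends $P^*\omega$ to $f$. \hfill$\Box$

\medskip\noindent
{\bf Lemma 2.2.} {\it If $p$ does not divide $\varphi^*(1)$, then $|u_1|=q$.}

\medskip\noindent
{\bf Proof.} We use the coordinate $y=Te_A(z)$ on $C/A$. The product for $e_A$ gives
\begin{equation}
|y-Tz|\le q^{-1}\quad\hbox{for }|z|\le q^{-1}.
\end{equation}
As $K_\infty=A+T^{-1}O_\infty$, the image of $K_\infty$ lies in the discs $|y-c|\le q^{-1}$ with $c\in\FF_q$. So $u$ is an invertible holomorphic function on the affinoid
$$U=\{y\in\PP^1(C)\ :\ |y-c|\ge q^{-1/2}\hbox{ for all }c\in\FF_q\},$$
with value $1$ at $\infty$. By the standard description of the units on the complement of finitely many open discs [FvdP, Chapter 2],
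$$u=(1+h)\prod_{c\in\FF_q}(y-c)^{n_c}$$
with integers $n_c$ of sum $0$ and a holomorphic function $h$ satisfying $h(\infty)=0$ and $\sup_U|h|<1$.

For $q^{-1/2}<|Tz-c|<1$ we get $|u|=|Tz-c|^{n_c}$ from (2). So $n_c=\varphi(D(\frac cT,2))$ by Theorem 1.1. For $c\neq0$ this equals $-\varphi^*(1)$, since $\varphi$ is invariant under $z\mapsto cz$. Therefore
$$u=(1+h)(1-y^{1-q})^{-\varphi^*(1)}.$$
Expand in powers of $\frac1y$ on the disc $|y|>1$. By Cauchy's estimate all coefficients of $h$ have absolute value less than $1$, whereas the integer $\varphi^*(1)$ has absolute value $1$ in $C$. So the coefficient of $y^{1-q}$ in $u$ has absolute value $1$. Finally, $y^{1-q}=(\xi/T)^{q-1}s$ and $|\xi/T|^{q-1}=q$. \hfill$\Box$

\medskip\noindent
{\bf Theorem 2.3.} {\it Let $E/\FF_q(T)$ be a strong Weil curve of conductor $\infty\cdot\nn$. Suppose that $\deg(\nn)=3$, or more generally that $p\nmid\varphi^*(1)$. Then the elliptic surface of $E$ is rational over $\overline{\FF_q}$.}

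\medskip\noindent
{\bf Proof.} If $\deg(\nn)=3$, Theorem 1.2 a) shows that $\varphi$ is divisible by $\varphi^*(1)$ in $H$, so $\varphi^*(1)=\pm1$.

Now $\pi^*\omega=\kappa\frac{du}{u}$, so the constant term of $f$ is $\gamma=\kappa u_1$. By (1) and Lemma 2.2 we have $|\gamma|=q^{1-\chi(E)}$; in particular $\gamma\neq0$. By Lemma 2.1 we have $\gamma\in A$, so $|\gamma|\ge1$. Hence $\chi(E)=1$. \hfill$\Box$

\medskip
This proves [Sch, Theorem 2.8]. We now use it to locate the strong Weil curves in their classes.

\medskip\noindent
{\bf Corollary 2.4.} {\it If $\nn$ is square-free of degree $3$, then $E$ is Frobenius minimal.}

\medskip\noindent
{\bf Proof.} For a semistable curve, $12\chi$ is the degree of the $j$-invariant as a map to $\PP^1$. So $E=B^{(p)}$ would give $1=\chi(E)=p\,\chi(B)$. \hfill$\Box$

\medskip
Up to an affine change of $T$, the remaining cases are $\nn=T^2(T-1)$ and $\nn=T^3$. We need a standard remark on isogenies.

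\medskip\noindent
{\bf Lemma 2.5.} {\it If $j(B)$ has a simple pole and $B\to E$ is a $K$-isogeny of $p$-power degree, then $E\cong B^{(p^e)}$ for some $e\ge0$.}

\medskip\noindent
{\bf Proof.} Factor the isogeny as $B\to B^{(p^i)}\to E$, with the second map separable of degree $p^r$. The curves are ordinary, so the dual of that map is purely inseparable and $B^{(p^i)}\cong E^{(p^r)}$. The simple pole forces $r\le i$. But $B^{(p^i)}(\overline K)$ has only one subgroup of order $p^r$, and the quotient by it is $B^{(p^{i-r})}$. \hfill$\Box$

\medskip
Consider the following four equations. For $k>1$ the point $(0,0)$ has order $k$ whenever the discriminant is non-zero.
$$\renewcommand{\arraystretch}{1.3}
\begin{array}{|c|l|l|c|c|}\hline
k & \hbox{equation} & \hbox{discriminant} & d_k & \hbox{type}\\ \hline\hline
1 & Y^2+XY=X^3-b & b(1-432b) & 432 & II^*\\
2 & Y^2+XY=X^3+bX & b^2(1-64b) & 64 & III^*\\
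3 & Y^2+XY+bY=X^3 & b^3(1-27b) & 27 & IV^*\\
4 & Y^2+XY+bY=X^3+bX^2 & b^4(1-16b) & 16 & I_1^*\\ \hline
\end{array}$$
For $p\nmid d_k$ let $B_k$ be the $k$-th curve with $b=\frac{1}{d_kT}$. By Tate's algorithm it has split reduction of type $I_k$ at $\infty$, type $I_1$ at $T-1$, and the type in the last column at $T$. Its conductor is $\infty\cdot T^2(T-1)$.

\medskip\noindent
{\bf Theorem 2.6.} {\it
\begin{itemize}
\item[a)] For $\nn=T^2(T-1)$ there is one strong Weil curve for each $k\in\{1,2,3,4\}$ with $p\nmid d_k$, and there are no others. It is $B_k^{(p)}$ if $(p,k)$ is $(2,3)$, $(3,2)$ or $(5,1)$, and $B_k$ otherwise.
\item[b)] For $\nn=T^3$ there are none if $p\ge5$. Otherwise they are, with $c\in\FF_q^*$,
$$Y^2+XY=X^3+\frac{c}{T^4}\quad(p=2),\qquad Y^2=X^3+X^2-\frac{c}{T^3}\quad(p=3).$$
\end{itemize}}

\noindent
{\bf Proof.} Put $m=-v_\infty(j(E))$. As $\varphi^*(1)=\pm1$, Theorem 1.2 gives
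\begin{equation}
m=\gcd\{q+1-w_a\lambda_a\ :\ a\in\FF_q^*\}.
\end{equation}
Recall also that an elliptic curve over $\FF_q$ with Hasse invariant $1$ has trace of Frobenius congruent to $1$ modulo $p$, so its number of points is divisible by $p$. For $p=2,3,5$ the Hasse invariant is $a_1$, $b_2$, $c_4$ respectively.

\smallskip\noindent
a) The terms in (3) are $(q+1)(1-\lambda_1)$ and the $\#_a$ with $a\neq0,1$. From $\sum\lambda_a=-1$ we get $1-\lambda_1+\sum_{a\neq0,1}\#_a=q^2-q$. Hence
\begin{equation}
m=\gcd\bigl(\{q^3-q\}\cup\{\#_a:a\neq0,1\}\bigr).
\end{equation}

{\it The isogeny class.} Let $\ell\neq p$ be a prime. The conductor shows that $V_\ell E$ is tamely ramified. So the image of the Galois group of $\overline{\FF_q}(T)$ is topologically generated by generators $g_0,g_1,g_\infty$ of inertia groups at the three bad places, with $g_0g_1g_\infty=1$ [SGA1, XIII 2.12]. Here $g_1$ and $g_\infty$ are unipotent. The reduction at $T$ is additive and tame, so $g_0$ has eigenvalues $\zeta^{\pm1}$ with $\zeta$ of order $6$, $4$, $3$ or $2$, and this order is prime to $p$. Accordingly $\mathrm{tr}(g_0)=2-k$ with $k=1,2,3$ or $4$, and $p\nmid d_k$.

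The operators $N=(g_\infty-1)/k$ and $N'=1-g_1$ have square $0$, and $\mathrm{tr}(g_1g_\infty)=2-k$ means $\mathrm{tr}(NN')=1$. In the basis $v,N'v$ with $0\neq v\in\ker N$ they are
\begin{equation}
N=\begin{pmatrix}0&1\\0&0\end{pmatrix},\qquad N'=\begin{pmatrix}0&0\\1&0\end{pmatrix}.
\end{equation}
So over $\overline{\FF_q}(T)$ the representation is absolutely irreducible and depends only on $k$. By its type at $T$, the curve $B_k$ has $\mathrm{tr}(g_0)=2-k$ for every $\ell$. By Schur's lemma $V_\ell E$ is the twist of $V_\ell B_k$ by a character of $\mathrm{Gal}(\overline{\FF_q}/\FF_q)$. This character is trivial, because both curves have split reduction at $\infty$. Thus $E$ and $B_k$ have the same eigenform and are $K$-isogenous.

{\it The curve up to Frobenius.} The point of order $k$ on $B_k$ shows $k\mid\#_a$. Also $k\mid q^3-q$, since $q$ is odd if $k=4$. So $k\mid m$ by (4). Choose a $K$-isogeny $B_k\to E$ of minimal degree, and use it to regard $T_\ell B_k$ and $T_\ell E$ as lattices in the same space. For both curves the pole order of $j$ at $\infty$ is divisible by $k$. By the theory of the Tate curve, $g_\infty\equiv1\bmod k$ on both lattices. So both are stable under $N$ and $N'$, which generate $M_2(\ZZ_\ell)$ by (5). Hence they are homothetic, and by minimality they are equal. This holds for all $\ell\neq p$, so Lemma 2.5 gives $E\cong B_k^{(p^e)}$ and $m=p^ek$.

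{\it The exponent.} The places $\infty$ and $T-1$ contribute $p^e(k+1)$ to the minimal discriminant of $E$. So $p^e(k+1)\le12$ by Theorem 2.3. As $p\nmid d_k$, this forces $e=0$, except for the three listed pairs, where it forces $e\le1$. For these pairs the equation of $B_k$ has Hasse invariant $1$. Then $p\mid m$ by (4), and $e=1$.

Conversely, each $B_k$ is isogenous to a strong Weil curve, and the trace of $g_0$ separates the classes.

\smallskip\noindent
b) For $p\ge5$ conductor exponents are at most $2$. For $p\le3$ let $B$ be the first curve of the table with $b=\frac cT$, $c\in\FF_q^*$. It has $j(B)=\frac Tc$, split reduction at $\infty$, and type $II^*$ at $T$ with discriminant of order $11$. So its conductor is $\infty\cdot T^3$. For a prime $\ell\neq p$ the classical modular polynomial of level $\ell$ is irreducible over $\FF_q(j(B))=K$ [Ig], so $B$ has no $K$-isogeny of degree $\ell$. An isogeny of minimal degree from $B$ to the strong Weil curve $E$ of its class therefore has $p$-power degree. By Lemma 2.5, $m$ is a power of $p$ and $E\cong B^{(m)}$.

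By (3), $m$ is the greatest common divisor of the numbers of points on the curves $Y^2+XY=X^3-b$ with $b\in\FF_q^*$. For $p=3$ these have Hasse invariant $1$, so $3\mid m$. For $p=2$ they have the point $(b^{1/4},b^{1/2})$ of order $4$, so $4\mid m$.

Their traces of Frobenius are all congruent modulo $m$. Up to quadratic twist they are all the ordinary curves over $\FF_q$. So every integer prime to $p$ between $1$ and $2\sqrt q$ is, up to sign, one of these traces [Wa, Theorem 4.1]. For $p=3$ the integers $1$ and $2$ give $m\le3$. For $p=2$ and $q>2$ the integers $1$ and $3$ give $m\le4$. For $q=2$ we have $m=\#_1\le5$. So $m=3$ if $p=3$, and $m=4$ if $p=2$.

After renaming $c$, and completing the square if $p=3$, this gives the stated equations. These $q-1$ strong Weil curves have different $j$-invariants and hence lie in different classes. There are no others, because $X_0(T^3)$ has genus $q-1$. \hfill$\Box$

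\medskip\noindent
{\bf Remark 2.7.} For $p\ge5$ the usual changes of coordinates turn $B_1,B_2,B_3,B_4$ into the curves called $(11)$, $(21)$, $(31)$, $(411^*)$ in [Sch]. In the small characteristics one obtains
$$\renewcommand{\arraystretch}{1.3}
\begin{array}{lll}
p=2: & B_3^{(2)}: & Y^2+XY=X^3+T^{-2}X^2+(T-1)^2T^{-8},\\
p=3: & B_4: & Y^2=X^3+T(T+1)X^2+T^2X,\\
p=3: & B_2^{(3)}: & Y^2=X^3+T^2X^2+TX,\\
p=5: & B_1^{(5)}: & Y^2=X^3+3T^4X-T(T-2)^5.
\end{array}$$
So Corollary 2.4 and Theorem 2.6 together give [Sch, Theorems 2.1, 2.4 and 2.6].

\subsection*{3. Complements}

The degree of $\nn$ entered the proof of Theorem 2.3 only through $\varphi^*(1)$. P\'al [Pa] has bounded this coefficient from above in terms of the discriminant, and Theorem 2.3 is a partial converse to his bound. Nothing in Section 2 depends on what follows.

\medskip\noindent
{\bf Proposition 3.1.} {\it For a strong Weil curve $E/\FF_q(T)$ of any conductor the following are equivalent.
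\begin{itemize}
\item[(i)] $E$ gives a rational elliptic surface over $\overline{\FF_q}$.
\item[(ii)] Some curve in the $K$-isogeny class of $E$ does.
\item[(iii)] $\varphi^*(1)=\pm1$.
\end{itemize}}

\noindent
{\bf Proof.} Clearly (i) implies (ii), and (iii) implies (i) by Theorem 2.3. Let $B$ be any curve in the class. By [Pa, Proposition 1.2 and Theorem 1.3] the values of its normalized eigenform $\varphi/\varphi^*(1)$ generate $p^{-\mu}\ZZ$, where $1\le p^\mu\le q^{\chi(B)-1}$. Since $\varphi$ is primitive, $\varphi^*(1)=\pm p^\mu$. So (ii) implies (iii). \hfill$\Box$

\medskip
The next statement is suggested as a conjecture at the end of Section 2 of [Sch]. It is verified there for $q=2$, and for square-free $\nn$ with a non-linear prime factor.

\medskip\noindent
{\bf Corollary 3.2.} {\it Every strong Weil curve over $\FF_q(T)$ of conductor $\infty\cdot\nn$ with $\deg(\nn)=4$ gives a rational elliptic surface over $\overline{\FF_q}$.}

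\medskip\noindent
{\bf Proof.} The class contains a curve $B$ whose $j$-invariant is not a $p$-th power [Pa, Section 7]. For such a curve the inequality of Pesenti and Szpiro [PeSz] reads
$$12\chi(B)\le6(\deg(\infty\cdot\nn)-2)=18.$$
So $\chi(B)=1$, and Proposition 3.1 applies. \hfill$\Box$

\subsection*{\hspace*{10.5em} References}
\begin{itemize}
\item[{[Ba]}] S. Bae: On the modular equation for Drinfeld modules of rank 2, {\it J. Number Theory} {\bf 42} (1992), 123-133
\item[{[BLR]}] S. Bosch, W. L\"utkebohmert and M. Raynaud: {\it N\'eron Models}, Springer, Berlin, 1990
\item[{[Ed]}] B. Edixhoven: On the Manin constants of modular elliptic curves, {\it in: Arithmetic Algebraic Geometry (Texel, 1989)}, Birkh\"auser, Boston, 1991, pp. 25-39
\item[{[FvdP]}] J. Fresnel and M. van der Put: {\it Rigid Analytic Geometry and its Applications}, Birkh\"auser, Boston, 2004
\item[{[Ge1]}] E.-U. Gekeler: Automorphe Formen \"uber $\FF_q(T)$ mit kleinem F\"uhrer, {\it Abh. Math. Sem. Univ. Hamburg} {\bf 55} (1985), 111-146
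\item[{[Ge2]}] E.-U. Gekeler: On the coefficients of Drinfeld modular forms, {\it Invent. Math.} {\bf 93} (1988), 667-700
\item[{[Ge3]}] E.-U. Gekeler: Analytical construction of Weil curves over function fields, {\it J. Th\'eor. Nombres Bordeaux} {\bf 7} (1995), 27-49
\item[{[GeRe]}] E.-U. Gekeler and M. Reversat: Jacobians of Drinfeld modular curves, {\it J. Reine Angew. Math.} {\bf 476} (1996), 27-93
\item[{[Ig]}] J. Igusa: Fibre systems of Jacobian varieties III, {\it Amer. J. Math.} {\bf 81} (1959), 453-476
\item[{[Ka]}] N. M. Katz: {\it Rigid Local Systems}, Princeton University Press, 1996
\item[{[Pa]}] A. P\'al: The Manin constant of elliptic curves over function fields, {\it Algebra Number Theory} {\bf 4} (2010), 509-545
\item[{[PaWe]}] M. Papikian and F.-T. Wei: On the Eisenstein ideal over function fields, {\it J. Number Theory} {\bf 161} (2016), 384-434
\item[{[PeSz]}] J. Pesenti and L. Szpiro: In\'egalit\'e du discriminant pour les pinceaux elliptiques \`a r\'eductions quelconques, {\it Compositio Math.} {\bf 120} (2000), 83-117
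\item[{[Sch]}] A. Schweizer: Strong Weil curves over $\FF_q(T)$ with small conductor, arXiv:1002.2260
\item[{[SGA1]}] A. Grothendieck: {\it Rev\^etements \'etales et groupe fondamental}, Lecture Notes in Math. 224, Springer, Berlin, 1971
\item[{[Ul]}] D. Ulmer: Elliptic curves over function fields, {\it in: Arithmetic of $L$-functions}, IAS/Park City Math. Ser. 18, Amer. Math. Soc., Providence, 2011
\item[{[Wa]}] W. C. Waterhouse: Abelian varieties over finite fields, {\it Ann. Sci. \'Ecole Norm. Sup. (4)} {\bf 2} (1969), 521-560
\end{itemize}

\end{document}
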